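\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}

\title[Perturbations of homomorphisms: a short proof]{A short proof of the Horv\'ath--Tarcsay theorems on homomorphisms between algebras of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46H10, 47L10; Secondary 46B03}

\begin{document}

\begin{abstract}
Let $X$ be a reflexive $L_p[0,1]$-space or a reflexive space with a subsymmetric basis, and let $Y$ be non-zero, separable and reflexive. Horv\'ath and Tarcsay [\textit{Proc. Amer. Math. Soc.},~150~(2022), 747--761] showed that a continuous, faithful, unital representation of $\mc B(X)$ on $Y$ which preserves rank one idempotents is an isomorphism onto $\mc B(Y)$. They deduced that surjective homomorphisms $\mc B(X)\to\mc B(Y)$ are stable under small perturbations.

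We give short, elementary proofs of both results. The proofs need neither space to be reflexive, so they also cover $c_0$, $\ell_1$ and $L_1[0,1]$.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Let $\mc H$ be a separable Hilbert space and let $\psi$ be a surjective endomorphism of $\mc B(\mc H)$. A theorem of Moln\'ar \cite[Theorem~1]{Mol} says that an endomorphism $\phi$ is again surjective as soon as $\|\psi(A)-\phi(A)\|<\|A\|$ for all $A\neq0$. Horv\'ath and Tarcsay \cite{HT} carried this over to a class of reflexive Banach spaces, by way of a rigidity theorem for representations of $\mc B(X)$. Our aim is to give simpler proofs of their two theorems, which we obtain in the following form.

\begin{Thm}\label{main}
Let $Y$ be a non-zero, separable Banach space, and suppose that
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $X=L_p[0,1]$ for some $1\leq p<\infty$; or
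\item $X$ is a Banach space with a subsymmetric Schauder basis.
\end{enumerate}
Let $\phi\colon\mc B(X)\to\mc B(Y)$ be an algebra homomorphism. Suppose that $\phi(T)$ has dense range for some $T\in\mc B(X)$, and that $\phi(E)$ has rank one for some rank one idempotent $E\in\mc B(X)$. Then there is a Banach space isomorphism $S\colon X\to Y$ with
\[
\phi(A)=SAS^{-1}\qquad(A\in\mc B(X)).
\]
In particular, $\phi$ is an isomorphism of Banach algebras.
\end{Thm}

\begin{Thm}\label{stability}
Take $X$ and $Y$ as in Theorem~\ref{main}. If $\psi,\phi\colon\mc B(X)\to\mc B(Y)$ are algebra homomorphisms, $\psi$ is surjective, and
\begin{equation}\label{close}
\|\psi(A)-\phi(A)\|<\|A\|\qquad(0\neq A\in\mc B(X)),
\end{equation}
then $\phi$ is an isomorphism of Banach algebras.
\end{Thm}

These statements contain \cite[Theorems~1.1 and~1.2]{HT}, where $X$ and $Y$ are required to be reflexive. The first theorem there also assumes that $\phi$ is continuous, is injective, and preserves all rank one idempotents. Of these differences, the removal of reflexivity is the one that matters. In particular, continuity is known to be automatic here by a result of B.~E.~Johnson \cite{J67}, which we shall not use.

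The proof in \cite{HT} begins by constructing a limit projection. It regards $\mc B(Y)$ as a dual Banach algebra, takes a weak$^*$ ultralimit of the image of a bounded approximate identity of the compact operators, improves this to a strong limit by Mazur's theorem, and splits $\phi$ along the resulting idempotent. Separability of $Y$ then shows that the idempotent is $I_Y$. We omit this construction altogether and apply separability to one vector at a time. This shows directly that every $y\in Y$ is a limit of vectors $\phi(F)y$ with $F$ of finite rank (Lemma~\ref{approx}). That one fact gives both the density of the range of $S$ and the boundedness of $S$. It also lets us prove Theorem~\ref{stability} without the results of Johnson, Eidelheit and Zem\'anek quoted in \cite{HT}. The general tools that remain are the Hahn--Banach, uniform boundedness and closed graph theorems.

Several ingredients are taken from earlier work. The formula for $S$ is the one used in \cite{HT}, and it is the classical device from proofs of Eidelheit's theorem \cite{Eid} (see also \cite{Che}). Lemma~\ref{family} is a restatement of \cite[Proposition~3.5]{HT}, with the same construction; the $L_p$ case is attributed there to W.~B.~Johnson, Phillips and Schechtman (compare \cite{JPS}). Lemma~\ref{approx} is a pointwise version of \cite[Proposition~3.8]{HT}, according to which a non-zero continuous representation of $\mc B(X)$ on a separable space is faithful. Separability obstructions of this kind go back at least to Berkson and Porta \cite{BP}, and appear also in \cite{J88,CHL}. Our contribution is the pointwise argument and the shortcut it provides.

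Notation is fixed in Section~2. The two lemmas are proved in Section~3, and the two theorems in Section~4. No proof relies on a result from the papers just cited.

\section{Preliminaries}

The scalars may be real or complex. Algebra homomorphisms are linear and multiplicative, but are not assumed to be continuous or unital. We write $\mc B(X)$ for the algebra of bounded operators on a Banach space $X$, $I_X$ for its identity, and $\mc F(X)$ for the ideal of finite-rank operators.

\subsection{Rank one operators}
For $x\in X$ and $f\in X^*$, let $x\otimes f$ be the operator $z\mapsto\langle z,f\rangle x$. Such operators span $\mc F(X)$, and $A(x\otimes f)=Ax\otimes f$ for $A\in\mc B(X)$. A rank one idempotent has the form $E=x_0\otimes f_0$ with $\langle x_0,f_0\rangle=1$, and it satisfies
\begin{equation}\label{rankone}
x\otimes f=(x\otimes f_0)\,E\,(x_0\otimes f),\qquad EAE=\langle Ax_0,f_0\rangle E.
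\end{equation}

\subsection{Subsymmetric bases}
A Schauder basis $(b_n)$ of $X$ is \emph{subsymmetric} if it is unconditional and equivalent to each of its subsequences. By the first condition, the coordinate projection onto $\overline{\operatorname{span}}\{b_n:n\in N\}$ is bounded for every $N\subseteq\mathbb N$. By the second, this subspace is isomorphic to $X$ when $N$ is infinite.

\section{Some auxiliary results}

Throughout this section, $X$ and $Y$ are as in Theorem~\ref{main}.

\begin{Lem}\label{family}
There are operators $U_t,V_t\in\mc B(X)$, for $t\in[1,2)$, such that $V_tU_t=I_X$ for all $t$ and $V_tU_s\in\mc F(X)$ whenever $s\neq t$.
\end{Lem}

\begin{proof}
We first note that there are idempotents $P_N\in\mc B(X)$, for $N\subseteq\mathbb N$, such that
\begin{itemize}
\item $P_MP_N=P_{M\cap N}$;
\item $\Ran(P_N)$ is finite-dimensional if $N$ is finite, and isomorphic to $X$ if $N$ is infinite.
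\end{itemize}
In case (2), take the coordinate projections. In case (1), use binary expansions to identify $X$ with $L_p(\{0,1\}^{\mathbb N})$ for the fair-coin product measure, and let $P_N$ integrate out the coordinates outside $N$. Then $\|P_N\|\leq1$ by Jensen's inequality, and $P_MP_N=P_{M\cap N}$ by Fubini's theorem. The range of $P_N$ consists of the functions depending only on the coordinates in $N$. It is thus a copy of $L_p(\{0,1\}^N)$, which gives the second property.

For $t\in[1,2)$ put $N_t=\{\lfloor2^nt\rfloor:n\in\mathbb N\}$. Since $2^n\leq\lfloor2^nt\rfloor<2^{n+1}$, the set $N_t$ is infinite, and $\lfloor2^ms\rfloor=\lfloor2^nt\rfloor$ forces $m=n$ and $2^n|s-t|<1$. So $N_s\cap N_t$ is finite for $s\neq t$. Let $U_t$ be an isomorphism of $X$ onto $\Ran(P_{N_t})$, and put $V_t=U_t^{-1}P_{N_t}$. Then $V_tU_t=I_X$, while $V_tU_s=U_t^{-1}P_{N_t\cap N_s}U_s$ has finite rank for $s\neq t$.
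\end{proof}

\begin{Lem}\label{approx}
Let $\rho\colon\mc B(X)\to\mc B(Y)$ be an algebra homomorphism with $\rho(I_X)=I_Y$. For each $y\in Y$ there is a sequence $(F_n)$ in $\mc F(X)$ such that $\rho(F_n)y\to y$.
\end{Lem}

\begin{proof}
Put $y_t=\rho(U_t)y$ and $d_t=\inf_{s\neq t}\|y_s-y_t\|$. If every $d_t$ were positive, the open balls with centres $y_t$ and radii $d_t/2$ would form an uncountable disjoint family in the separable space $Y$, which is impossible. Hence there are an index $t$ and indices $s_n\neq t$ with $y_{s_n}\to y_t$. The operators $F_n=V_tU_{s_n}$ have finite rank, and since $\rho(V_t)$ is a bounded operator,
\[
\rho(F_n)y=\rho(V_t)y_{s_n}\longrightarrow\rho(V_t)y_t=\rho(V_tU_t)y=y.\qedhere
\]
\end{proof}

\section{Proof of the main results}

\subsection{The proof of Theorem~\ref{main}}

\begin{proof}
The operator $\phi(I_X)$ fixes the dense subspace $\Ran(\phi(T))$ pointwise. So $\phi(I_X)=I_Y$, and Lemma~\ref{approx} applies to $\phi$. Write $E=x_0\otimes f_0$, let $y_0$ be a unit vector spanning the range of the idempotent $\phi(E)$, and define a linear map
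\[
S\colon X\to Y;\quad x\mapsto\phi(x\otimes f_0)y_0.
\]
Then $Sx_0=y_0$, and the identity $A(x\otimes f_0)=Ax\otimes f_0$ gives
\begin{equation}\label{intertwine}
\phi(A)S=SA\qquad(A\in\mc B(X)).
\end{equation}

\emph{$S$ has dense range.} By \eqref{rankone}, the range of $\phi(x\otimes f)$ lies in the range of $\phi(x\otimes f_0)\phi(E)$, which is spanned by $Sx$. Hence $\Ran(\phi(F))\subseteq\Ran(S)$ for all $F\in\mc F(X)$, and Lemma~\ref{approx} shows that $\Ran(S)$ is dense.

\emph{$S$ is bounded.} Suppose that $x_n\to0$ and $Sx_n\to y$, and let $F\in\mc F(X)$. As $S$ is continuous on the finite-dimensional space $\Ran(F)$, \eqref{intertwine} gives $\phi(F)y=\lim_nSFx_n=0$. Thus $y=0$ by Lemma~\ref{approx}, and the closed graph theorem applies.

\emph{$S$ is bounded below.} By \eqref{intertwine} we have $\phi(x_0\otimes f)Sx=\langle x,f\rangle y_0$, so
\[
|\langle x,f\rangle|\leq\|\phi(x_0\otimes f)\|\,\|Sx\|\qquad(x\in X,\ f\in X^*).
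\]
The set $\{x\in X:\|Sx\|\leq1\}$ is therefore weakly bounded. By the uniform boundedness theorem it lies in a ball of some radius $C$ about $0$. By homogeneity, $\|x\|\leq C\|Sx\|$ for all $x\in X$.

It follows that $S$ is an isomorphism of $X$ onto $Y$, and \eqref{intertwine} reads $\phi(A)=SAS^{-1}$.
\end{proof}

\subsection{The proof of Theorem~\ref{stability}}

\begin{proof}
Choose $x_0\in X$ and $f_0\in X^*$ with $\|x_0\|=\|f_0\|=\langle x_0,f_0\rangle=1$, and put $E=x_0\otimes f_0$, so that $\|E\|=1$. Being surjective, $\psi$ satisfies $\psi(I_X)=I_Y$.

We claim that $\psi(E)$ has rank one. If $\psi(E)=0$, then $\psi$ vanishes on $\mc F(X)$ by \eqref{rankone}, and Lemma~\ref{approx} gives $Y=\{0\}$, contrary to assumption. So we may fix a non-zero $y_0\in\Ran(\psi(E))$. Given $y\in\Ran(\psi(E))$, some operator on $Y$ sends $y_0$ to $y$, and this operator equals $\psi(A)$ for some $A\in\mc B(X)$. By \eqref{rankone}, $y=\psi(EAE)y_0=\langle Ax_0,f_0\rangle y_0$, which proves the claim.

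Now let $P,Q\in\mc B(Y)$ be idempotents with $\|P-Q\|<1$. A vector $y\in\Ran(P)\cap\Ker(Q)$ satisfies $y=(P-Q)y$, and so is zero. Thus $Q$ is injective on $\Ran(P)$, and by symmetry $P$ is injective on $\Ran(Q)$. By \eqref{close}, this applies to the pair $\psi(E),\phi(E)$, and shows that $\phi(E)$ has rank one. It also applies to the pair $I_Y,\phi(I_X)$, and shows that the idempotent $\phi(I_X)$ is injective, hence equal to $I_Y$. So $\phi$ satisfies the hypotheses of Theorem~\ref{main} with $T=I_X$.
\end{proof}

\begin{Rem}
The assumptions on $X$ were used only to produce the uncountable family of Lemma~\ref{family}. Both theorems therefore hold for every non-zero $X$ which admits uncountably many idempotents $P_i$ such that $\Ran(P_i)$ is isomorphic to $X$ and $P_iP_j$ has finite rank for $i\neq j$: define $U_i$ and $V_i$ as in the proof of that lemma. This covers the spaces with an uncountable \emph{clone system} in the sense of Choi, Horv\'ath and Laustsen \cite{CHL}, whose examples include $\ell_p(\ell_2)$ for $1<p<\infty$ and the Tsirelson space.

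Theorem~\ref{main} does need some assumption on $X$. As shown in \cite[Proposition~1.3]{HT}, it fails for the complex James space.
\end{Rem}

\end{document}
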